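\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\allowdisplaybreaks

\begin{document}

\title[The Olami--Feder--Christensen model with random neighbours]{The Olami--Feder--Christensen earthquake model with random neighbours and weak dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
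In the random-neighbour Olami--Feder--Christensen model, a site whose stress reaches a threshold passes a fraction $\alpha$ of it to each of $q$ randomly chosen sites, and the fraction $\eps=1-q\alpha$ is lost. In 1997, Chabanol and Hakim, and Br\"oker and Grassberger, predicted from stationary mean-field equations that the mean avalanche size is finite for $\eps>0$ but grows exponentially fast as $\eps\to0$.

We prove this for the stochastic model, with sites toppling in the order in which they become unstable. For every $q\ge2$ and every initial state, the long-run mean avalanche size of a large system is $\exp((1+o(1))/\eps)$. We also prove the predicted concentration of the stresses on the multiples of $1/q$.

No convergence to a stationary mean-field state is assumed. The proof rests on a conservation identity for the number of kicks held by the sites, and on a comparison with a linear cascade.
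\end{abstract}

\maketitle

\section{Introduction}

Slowly loaded systems often release their stress in avalanches of widely varying sizes. Bak, Tang and Wiesenfeld \cite{BTW} proposed that such systems bring themselves to a critical state. Their sandpile conserves mass in the bulk, and it has been asked ever since whether criticality survives dissipation. The standard test case is the earthquake model of Olami, Feder and Christensen \cite{OFC} (OFC). All sites are loaded at the same speed. A site whose stress reaches a threshold topples: it is reset to zero, and each of its $q$ neighbours receives a kick equal to a fraction $\alpha<1/q$ of the released stress. Simulations on the square lattice show broad avalanche distributions, whose interpretation has long been disputed \cite{Gra,MT,CP,BM}.

In the mean-field version, the $q$ neighbours are drawn afresh at each toppling. Lise and Jensen \cite{LJ} reported that, for $q=4$, this version is critical as soon as $\alpha$ exceeds about $2/9$. Chabanol and Hakim \cite{CH} and Br\"oker and Grassberger \cite{BG} reached the opposite conclusion, see also \cite{KPP}. They derived stationary equations for the infinite system, and found a mean avalanche size $\chi$ which is finite whenever $\eps=1-q\alpha>0$, but exponentially large when $\eps$ is small. Br\"oker and Grassberger \cite[Section 4]{BG} proposed the approximation
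\begin{equation}\label{eq:BG}
\chi\approx(q-1)!\,\eps^{q-1}e^{1/\eps},
\end{equation}
and argued that the stresses concentrate on $\{0,1/q,\dots,(q-1)/q\}$ as $\eps\to0$. An essential singularity of this kind explains why a dissipative system can look critical in simulations.

The derivation of \eqref{eq:BG} leaves three points open. It assumes that a large system settles in a time-independent state without system-wide avalanches. The concentration of the stresses is only checked to be self-consistent. Finally, it discards the avalanches started by sites which have already received $q$ kicks, a term described in \cite{BG} as hard to estimate. This term cannot be dismissed on general grounds. If all kicks are given the fixed size $\alpha$, it dominates, and the same equations give only a power of $1/\eps$, up to logarithms \cite[Section 6]{BG}.

In this paper we prove that $\eps\log\chi\to1$, where first time, then the number of sites, and then $1/\eps$ tend to infinity. We also prove the concentration of the stresses. Both results hold for the finite stochastic system, from every initial state. To our knowledge, the only rigorous estimate of $\chi$ so far was the inequality $\chi\le e^{q/\eps}$ for solutions of the stationary equations \cite[Section 3]{BG}, and no exponential lower bound had been proved even for those equations. We let unstable sites topple one at a time; this convention is discussed in Remark~\ref{rem:order}. We do not determine the subexponential factor in \eqref{eq:BG}.

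We now describe the proof. Each toppling emits $q$ kicks, so on average a site collects $q$ kicks between two topplings. Call a toppling \emph{early} if the site has collected fewer. Sorting the sites by the time of their last toppling gives an identity which expresses the proportion of sites holding at least $q$ kicks in terms of the past early topplings. A stationary form of this balance appears in \cite[equation (48)]{BG}. Time-dependent identities of the same type are used for age-structured populations, see for instance \cite[Lemma 3.1]{FPPZ}.

The system can be loaded only when all these sites are stable, and this requires each of their $q$ kicks to be almost minimal. We show that such kicks become doubly exponentially rare once the system is overloaded. This forces the load to grow at the nearly constant rate $\eps$, and early topplings then have frequency $e^{-(1+o(1))/\eps}$ at most. To bound the term discarded in \cite{BG}, we compare the released stress with a linear cascade on a $q$-ary tree, driven by the actual load. The cascade is very rarely below the threshold, and we deduce that it is also very rarely close to it.

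Rigorous results are available for some related models. J\'arai, Redig and Saada \cite{JRS} showed that the abelian avalanche model is not critical at any positive dissipation, and studied its conservative limit. Concentration on discrete values was observed by Zhang \cite{Zha} in his continuous sandpile, and proved for a one-dimensional version by Fey, Meester, Quant and Redig \cite{FMQR}. The OFC model on a fixed random graph appears to behave differently from the one considered here \cite{LP}. Our results do not apply to it, nor to the lattice.

\subsection*{Organization of the paper}
Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:prelim} contains the proof of the uniform bound and the counting identities. The load is controlled in Section~\ref{sec:load}, and the main theorems are proved in Section~\ref{sec:main}.

\subsection*{Notation}
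The integer $q\ge2$ is fixed. The letters $C,c$ denote positive constants which may change from line to line and, unless stated otherwise, depend only on $q$. For a quantity $a_i$ attached to each of $N$ sites, $\av a=N^{-1}\sum_i a_i$. The \emph{mass} of a set of sites, kicks or topplings is its cardinality divided by $N$. We write $\mathcal W_1$ for the Wasserstein distance of order one on $\R$.

\section{Model description}\label{sec:model}

\subsection{Definition of the model}
Let $N\ge2$, $\alpha\in(0,1/q)$ and $\eps=1-q\alpha$. A state consists of stresses $z_1,\dots,z_N\ge0$ and of an ordered list of distinct sites, called the queue. It is \emph{admissible} if $\av z\le1$, the sites in the queue have stress at least $1$, and the other sites have stress at most $1$. Step $n=1,2,\dots$ consists of three operations.
\begin{enumerate}
\item[(i)] \emph{Loading.} If the queue is empty, the load $1-\max_i z_i$ is added to every stress. Among the sites with stress $1$, the one with the smallest label enters the queue. It is called an \emph{epicentre}.
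\item[(ii)] \emph{Toppling.} The first site of the queue leaves it. Its stress, denoted by $Z_n\ge1$, is reset to $0$.
\item[(iii)] \emph{Kicks.} One after the other, $q$ sites are drawn uniformly from $\{1,\dots,N\}$, independently of everything else, and each receives the stress $\alpha Z_n$. A kicked site whose stress is now at least $1$ joins the end of the queue, unless it is already in it.
\end{enumerate}
This is a Markov chain on the admissible states. Note that all stresses are at most $1$ just after a loading, and that (ii) and (iii) together lower $\av z$ by $\eps Z_n/N\ge\eps/N$.

\subsection{Avalanches}
An avalanche starts with each loading and lasts until the queue is empty again. Its size is its number of topplings, which is at most $N/\eps$. As in \cite{BG}, simultaneous epicentres are treated as starting separate avalanches, with zero load between them. Let $A_n$ be the number of loadings in the first $n$ steps, and set
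\[
\chi_N^-=\liminf_{n\to\infty}\frac n{A_n},\qquad \chi_N^+=\limsup_{n\to\infty}\frac n{A_n}.
\]
These are the lower and upper limits of the empirical mean of the successive avalanche sizes.

\begin{remark}\label{rem:order}
In \cite{BG}, all unstable sites of one generation are reset simultaneously. That rule and ours agree as long as no unstable site is kicked before it topples. Such events are neglected in the infinite-system equations, so the prediction \eqref{eq:BG} is the same for both. Our proofs do account for these events, and they use the order of the queue to do so. We do not claim Theorems~\ref{thm:main} and~\ref{thm:units} for simultaneous updating.
\end{remark}

\section{The mean avalanche size}\label{sec:results}

We begin with an elementary bound which holds for all parameters. It transfers to the finite system an argument given for the stationary equations in \cite[Section 3]{BG}.

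\begin{theorem}\label{thm:finite}
For all $N\ge2$, $\eps\in(0,1)$ and all admissible initial states, $\chi_N^+\le 3\eps^{-1}4^{3q/\eps}$ almost surely.
\end{theorem}

In particular, for fixed $\eps>0$, the avalanche sizes cannot follow the critical law $s^{-3/2}$ up to a cutoff which diverges with $N$. Our main result identifies the singularity at $\eps=0$.

\begin{theorem}\label{thm:main}
For every $\kappa>0$ there exists $\eps_0=\eps_0(q,\kappa)>0$ with the following property. For each $\eps<\eps_0$ there exists $N_0$ such that, for all $N\ge N_0$ and all admissible initial states,
\[
e^{(1-\kappa)/\eps}\le\chi_N^-\le\chi_N^+\le e^{(1+\kappa)/\eps}\qquad\text{almost surely.}
\]
\end{theorem}

The next result describes the state of the system. Let $\mu^N_n$ be the empirical distribution of the stresses just before the $n$-th toppling.

\begin{theorem}\label{thm:units}
Let $\kappa>0$ and let $\eps$ be small enough, depending on $q$ and $\kappa$. Take arbitrary admissible initial states and integers $n_N$ with $n_N/N\to\infty$. With probability tending to one as $N\to\infty$,
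\[
\mathcal W_1\Big(\mu^N_{n_N},\ \frac1q\sum_{k=0}^{q-1}\delta_{k/q}\Big)\le3\big(\log(1/\eps)\big)^{-1/3},
\]
and at step $n_N$ the queue contains at most $Ne^{-(1-\kappa)/\eps}$ sites.
\end{theorem}

\begin{remark}
The branching ratio, that is, the mean number of topplings directly triggered by one toppling, equals $1-1/\chi$. It is used in \cite{CP} as a test of criticality. By Theorems~\ref{thm:finite} and~\ref{thm:main} it stays away from one uniformly in $N$, but only by $e^{-(1+o(1))/\eps}$.
\end{remark}

\section{Proofs of the uniform bound and of the counting identities}\label{sec:prelim}

\subsection{Proof of Theorem~\ref{thm:finite}}
Let $m=\lfloor2N/\eps\rfloor+1\le3N/\eps$. Since $0\le\av z\le1$, the total load in any $m$ consecutive steps is at least $\eps m/N-1>1$. All stresses are at most $1$ after a loading. Hence every site topples between the first and the last loading of these steps. A site which receives no kick during the $m$ steps can do so only as an epicentre.

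Given the past, the expected number of loadings in the $m$ steps is therefore at least
\[
N(1-1/N)^{qm}\ge N4^{-3q/\eps}.
\]
The strong law of large numbers for martingales with bounded increments, applied to successive blocks of $m$ steps, gives $\liminf_n A_n/n\ge(\eps/3)4^{-3q/\eps}$. \qed

\subsection{The large system}\label{sec:setting}
From now on $\eps$ is small and fixed while $N\to\infty$. In particular $\alpha-\eps\ge1/(2q)$, so a site which has received $q+1$ kicks since its last toppling has stress at least $1+1/(2q)$.

For each $N$ we choose an arbitrary admissible initial state and an integer $T_N$, with $T_N\to\infty$. Step $n$ occupies the time interval
\[
\big[(n-1)/N-T_N,\ n/N-T_N\big).
\]
On this interval all quantities keep the values they have after operation (i) and before operation (ii). Let $Z(t)$ be the stress released in the current step, $\zeta=Z-1\ge0$, and let $V(t)$ be the total load so far. We call $t$ a \emph{loading time} if its step contains a loading. A process is \emph{adapted} if it is constant on steps and its value in a step is determined before the kicks of that step are drawn. Deterministic times are rounded to the start of a step when needed.

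The symbol $o(1)$ stands for a term which tends to zero in probability as $N\to\infty$, uniformly when the time variables range over any given bounded set. A statement holds \emph{w.h.p.} if, for any given bounded set of times, it holds throughout that set with probability tending to one. For a nonnegative process $f$, define the deterministic numbers
\[
\|f\|=\inf\{a\ge0:\ f(t)\le a+o(1)\},\qquad \|f\|_1=\Big\|\,t\mapsto\int_{t-1}^tf(s)\,ds\Big\|.
\]
For a random measure $\nu$, $\|\nu\|_1$ is defined in the same way. Integrals written without a lower limit run over the whole past. We often insert an estimate valid up to $o(1)$ into such an integral, or a similar series, with a bounded integrand and an exponentially decaying weight. This is justified by truncating the past at a fixed time, which is sent to $-\infty$ after $N\to\infty$.

By the previous proof, every site topples in every time interval of length $T_0=3/\eps$. Consider a site at time $t$. Let $s_0$ be the time of its last toppling, $K$ the number of kicks it has received since, and $s_1\le\dots\le s_K$ their times. Its stress is
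\begin{equation}\label{eq:stress}
z=\alpha K+y,\qquad y=D+\alpha\sum_{j=1}^K\zeta(s_j),\qquad D=V(t)-V(s_0)\in[0,1].
\end{equation}
We attach the same quantities to a toppling, using their values just before the reset. A toppling is \emph{early} if $K<q$. A toppling with $K=q$ has $\zeta=y-\eps$. Moreover,
\begin{equation}\label{eq:loadingtime}
\text{at a loading time, every site with $K\ge q$ has $K=q$ and $D\le y\le\eps$.}
\end{equation}

\subsection{Counting sites}
Let $f_0,\dots,f_q$ be adapted complex processes, bounded uniformly in $N$. Give a site or a toppling with $K=k\le q$ the weight $N^{-1}\prod_{j=0}^kf_j(s_j)$. Let $Y_k(t)$ be the total weight of the sites with $K=k$ at time $t$. Let $\Theta_k$ be the measure on the time axis which records the weights of the topplings with $K=k$. Similarly, let $L_k^x(t)$ be the mass of the sites with $K=k$ and $y\le x$, and let $\Theta_k^x$ record the mass of such topplings. Below, $\cM$ denotes any process whose increments are $o(1)$.

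\begin{lemma}\label{lem:count}
For $0\le k\le q$, with the convention $Y_{-1}=L^x_{-1}=1/q$,
\begin{align}
dY_k+qY_k\,dt+d\Theta_k&=qf_kY_{k-1}\,dt+d\cM,\label{eq:Y}\\
dL^x_k+qL^x_k\,dt+d\Theta^x_k&\le q\ind{k=0\text{ or }\alpha\zeta\le x}L^x_{k-1}\,dt+d\cM.\label{eq:L}
\end{align}
If the $f_j$ are nonnegative, then
\begin{equation}\label{eq:master}
Y_k(t)+\int^te^{-q(t-s)}\Theta_k(ds)\le q^k\int_{s_0<\dots<s_k<t}e^{-q(t-s_0)}\prod_{j=0}^kf_j(s_j)\,ds_0\cdots ds_k+o(1).
\end{equation}
\end{lemma}

\begin{proof}
There are $N$ topplings and $qN$ kicks per unit of time. A toppling removes its weight from the corresponding $Y_k$ and adds $f_0/N$ to $Y_0$. A kick changes $Y_k$ by $O(1/N)$. Since its target is uniform, the conditional mean of this change is $(f_kY_{k-1}-Y_k)/N+O(N^{-2})$ for $k\ge1$, and $-Y_0/N+O(N^{-2})$ for $k=0$. The centred changes form a martingale with variance $O(1/N)$ per unit of time. Doob's inequality gives \eqref{eq:Y}.

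The proof of \eqref{eq:L} is the same. A loading can only decrease $L_k^x$, and a kick can increase it only if $\alpha\zeta\le x$ and the target is counted in $L_{k-1}^x$. Integrating \eqref{eq:Y} against $e^{qt}$ gives \eqref{eq:master} by induction on $k$.
\end{proof}

The same martingale argument shows that the kicks which hit an adapted set of sites of mass $a(s)$ during a bounded time interval have mass $q\int a(s)\,ds+o(1)$.

\subsection{The conservation identity}
Let $P_k$ be the mass of the sites with $K=k$, and $H$ the mass of those with $K\ge q$. Let $\nu_k$ record the mass of the topplings with $K=k$, so that $\nu=\sum_{k<q}\nu_k$ records the early ones.

\begin{lemma}\label{lem:cons}
We have
\begin{equation}\label{eq:cons}
H(t)=\sum_{0\le j\le k<q}\int^te^{-q(t-s)}\frac{(q(t-s))^{k-j}}{(k-j)!}\,\nu_j(ds)+o(1).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $1/q-H-o(1)\le P_k\le1/q+o(1)$ for $k<q$;
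\item[(b)] $e^{-q(t-s)}H(s)+\int_s^te^{-q(t-u)}\nu(du)\le H(t)+o(1)$ for $s\le t$;
\item[(c)] $\|H\|\le C\|\nu\|_1$ and $\big\|\sum_{k\ne q}\nu_k\big\|_1\le C\|H\|$;
\item[(d)] $H\ge e^{-C/\eps}$ w.h.p.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_k=1/q-P_k$ for $0\le k<q$, and $g_{-1}=0$. The total mass of the sites is one, so $H=\sum_{k<q}g_k$. By \eqref{eq:Y} with all $f_j=1$,
\[
dg_k+qg_k\,dt=qg_{k-1}\,dt+d\nu_k+d\cM.
\]
Solving this triangular system gives \eqref{eq:cons} and $g_k\ge-o(1)$, hence (a). Summing the equations gives $dH+qH\,dt\ge d\nu+d\cM$, hence (b).

The first part of (c) follows from \eqref{eq:cons}, and (b) gives $\|\nu\|_1\le C\|H\|$. Consider a toppling in $[t-1,t]$ with $K>q$. Either its site already held $q$ of these kicks at time $t-1$, or its last kick hit a site with $K\ge q$ during $[t-1,t]$. Such topplings thus have mass at most $H(t-1)+q\int_{t-1}^tH+o(1)$. This proves (c).

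In a given interval of length $2T_0$, the sites which receive no kick have mass $e^{-2qT_0}+o(1)$. Each of them topples at least twice, the second time with $K=0$. Together with (b), this gives (d).
\end{proof}

We define the excess stress $X=\av z-\alpha(q-1)/2\le1$. The process $V-X$ is nondecreasing, and for times $s\le t$ at which steps begin,
\begin{equation}\label{eq:energy}
X(t)-X(s)=V(t)-V(s)-\eps\int_s^tZ(u)\,du.
\end{equation}
Since $\av K\ge\sum_{k<q}kP_k+qH=(q-1)/2+\sum_{k<q}(q-k)g_k$, we also have
\begin{equation}\label{eq:Xlower}
X\ge\av y+\alpha H-o(1).
\end{equation}

\subsection{Moments}
A site can be kicked while it waits in the queue, so $Z$ is not bounded. The following estimate replaces boundedness. It also shows that \eqref{eq:energy} holds at all times up to $o(1)$.

\begin{lemma}\label{lem:mom}
For every integer $p\ge2$, $\|\av{z^p}\|+\|Z^p\|_1\le C_p$, where $C_p$ depends only on $p$ and $q$.
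\end{lemma}

\begin{proof}
Write $S_p=\av{z^p}$. We have $S_1\le1$, and we may assume by induction that $\|S_k\|\le C_k$ for $k<p$. A toppling and its kicks change $NS_p$ by
\[
-(1-q\alpha^p)Z^p+\sum_{k=1}^{p-1}\binom pk(\alpha Z)^{p-k}\sum_{j=1}^qw_j^k,
\]
where $w_j$ is the stress of the $j$-th target just before it is kicked. Here $q\alpha^p\le1/2$, and the conditional mean of $w_j^k$ is at most $C_kS_k$. A loading increases $S_p$ by at most $p$ times the load, and $V(t)-V(s)\le1+\int_s^tZ$. By Young's inequality, w.h.p., for times $s\le t$ at which steps begin,
\begin{equation}\label{eq:Sp}
S_p(t)+\frac14\int_s^tZ^p\le S_p(s)+C_p(1+t-s)+\mathcal N(t)-\mathcal N(s),
\end{equation}
where $\mathcal N$ is the martingale obtained by centring the $w_j^k$.

Fix $T$ and start from the first loading time $\sigma$ after $-T-T_0$. Then $\sigma\le-T$ and $S_p(\sigma)\le1$. Stop when $S_p(t)+\int_\sigma^tZ^p$ first exceeds a constant $a$. Until then all stresses are at most $(aN)^{1/p}$, so the conditional variance of one step of $\mathcal N$ is at most
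\[
C_pN^{-2}\sum_{k=1}^{p-1}Z^{2(p-k)}S_{2k}\le C_{p,a}N^{-2}N^{(p-2)/p}Z^p.
\]
The stopped martingale therefore has variance $O(N^{-2/p})$. If $a$ is large, \eqref{eq:Sp} then shows that, with probability tending to one, we do not stop before time $T$. Hence the increments of $\mathcal N$ in \eqref{eq:Sp} are $o(1)$.

A site in the queue topples within $N$ steps, and its stress does not decrease in the meantime. Thus $S_p(s)\le1+\int_s^{s+1}Z^p$, and \eqref{eq:Sp} gives $S_p(s+1)\le\frac34S_p(s)+C_p+o(1)$. We iterate this from $\sigma$, and use \eqref{eq:Sp} once more to bound $S_p$ at intermediate times and $\int_{t-1}^tZ^p$.
\end{proof}

\section{Proofs for the load}\label{sec:load}

In this section we show that $X$ is small at all times. We put
\[
\eta=\big(\log(1/\eps)\big)^{-1/3},\qquad x_*=20q\,\eps\log(1/\eps),\qquad\theta=7q/8.
\]

\subsection{Almost minimal kicks}
An \emph{offset} is an adapted process $\rho\ge0$ such that $\rho+V$ is nondecreasing. Given an offset, let
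\[
\ell_x(t)=\ind{\zeta(t)+\rho(t)\le x},\qquad F_x(t)=\int^te^{-\theta(t-s)}\ell_x(s)\,ds\le1.
\]
The offset restricts attention to a chosen set of times, and its monotonicity lets us pass from a toppling to the kicks which caused it.

\begin{lemma}\label{lem:barrier}
There exist $\delta,c_0\in(0,1)$, depending only on $q$, such that the following holds for small $\eps$. Let $\rho$ be an offset and $M\ge1$ a constant such that
\begin{equation}\label{eq:hyp}
F_{x_*}\le\delta+MH^{3/4}+o(1).
\end{equation}
Then w.h.p.\ every loading time $t$ with $\rho(t)=0$ and $V(t)-V(t-3)>\eps$ satisfies $H(t)\ge c_0M^{-4}$.
\end{lemma}

\begin{proof}
Let $J=\lceil2\log_2(1/\eps)\rceil$ and $x_j=\eps/\alpha+4j\eps$ for $0\le j\le J$. For small $\eps$ we have $q(x_J+2\eps)\le x_*$.

\emph{Step 1: a recursion.} Let $x=x_j$ and $x'=x_{j+1}$. Consider a toppling at time $t$ which is not early and has $\ell_x(t)=1$. Since $\zeta(t)<1/(2q)$, it has $K=q$. Put $a_i=\zeta(s_i)+\rho(s_i)$ for $1\le i\le q$. As $\rho(s_i)\le\rho(t)+D$, \eqref{eq:stress} gives
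\[
\alpha\sum_{i=1}^qa_i\le y+\rho(t)\le x+\eps,\qquad\text{hence}\qquad\sum_{i=1}^qa_i\le q(x+2\eps)\le x_*.
\]
Now $x+(q-1)x'\ge q(x+2\eps)$. So either two of the $a_i$ are at most $x'$, or one is at most $x$ and any other is at most $x_*$.

Let $(a,b)$ be one of $(x',x')$, $(x,x_*)$, $(x_*,x)$, and let $i<i'$. Apply \eqref{eq:master} with $f_i=\ell_a$, $f_{i'}=\ell_b$ and all other factors equal to $1$, and integrate out the other times. With $\theta'=15q/16$, the corresponding topplings in $[r-1,r]$ have mass at most
\[
C\int^re^{-\theta'(r-u)}\ell_b(u)F_a(u)\,du+o(1).
\]
Also $\int_{r-1}^r\ell_bF_a\le CF_a(r)F_b(r)$.

By Lemma~\ref{lem:cons}(b), the early topplings in $[r-1,r]$ have mass at most $CH(r)^{3/4}+o(1)$, and
\begin{equation}\label{eq:sum}
\sum_{n\ge0}e^{-\theta n}H(t-n)^{3/4}\le C_2H(t)^{3/4}+o(1),\qquad C_2=\sum_{n\ge0}e^{-qn/8}.
\end{equation}
Summing over $r=t-n$ with weights $e^{-\theta n}$, and using $\theta'>\theta$, we obtain for some $C_1\ge1$
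\begin{equation}\label{eq:rec}
F_x(t)\le C_1H(t)^{3/4}+C_1\sum_{n\ge0}e^{-\theta n}\big(F_{x'}^2+F_xF_{x_*}\big)(t-n)+o(1).
\end{equation}

\emph{Step 2: iteration.} Set $B=10C_1C_2$, $\delta=1/(eB)$ and $\Gamma=MH^{3/4}/\delta$. We claim that, for a constant $a\ge0$,
\begin{equation}\label{eq:square}
F_{x'}\le B\Gamma+a+o(1)\quad\Longrightarrow\quad F_x\le B\Gamma+Ba^2+o(1).
\end{equation}
At times when $\Gamma<1$, \eqref{eq:hyp} gives $F_{x'}\le F_{x_*}\le2\delta+o(1)$. Therefore $F_{x'}^2\le4\delta B\Gamma+2a^2+o(1)$ and
\[
F_{x'}^2+F_xF_{x_*}\le4\Gamma+2a^2+2\delta F_x+o(1).
\]
The last inequality is trivial when $\Gamma\ge1$. Inserting it in \eqref{eq:rec}, we get
\[
F_x(t)\le\frac B2\big(\Gamma(t)+a^2\big)+2C_1\delta\sum_{n\ge0}e^{-\theta n}F_x(t-n)+o(1).
\]
Since $2C_1C_2\delta\le1/2$, repeated substitution and \eqref{eq:sum} prove \eqref{eq:square}.

By \eqref{eq:hyp}, $F_{x_J}\le B\Gamma+\delta+o(1)$. Each use of \eqref{eq:square} squares the number $Ba$, which starts at $1/e$. Hence
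\begin{equation}\label{eq:F0}
F_{x_0}\le B\Gamma+e^{-1/\eps^2}+o(1).
\end{equation}

\emph{Step 3: conclusion.} Let $t$ be as in the statement, and consider a site counted in $H(t)$. By \eqref{eq:loadingtime} it has $K=q$ and $D\le y\le\eps$. It follows that $s_0>t-3$ and that $\zeta(s_i)+\rho(s_i)\le\zeta(s_i)+D\le\eps/\alpha=x_0$ for $1\le i\le q$. Apply \eqref{eq:master} with $f_0=1$ and $f_i(s)=\ell_{x_0}(s)\ind{s\ge r}$, where the integer $r=\lfloor t\rfloor-3$ takes finitely many values. With \eqref{eq:F0}, this yields
\[
H(t)\le CF_{x_0}(t)^q+o(1)\le CM^2H(t)^{3/2}+Ce^{-2/\eps^2}+o(1).
\]
By Lemma~\ref{lem:cons}(d), the last two terms add up to at most $H(t)/2$ w.h.p. The result follows.
\end{proof}

A first consequence is that the load has no sudden bursts.

\begin{lemma}\label{lem:quiet}
W.h.p., $V(t)-V(s)\le Cx_*(1+t-s)$ for $s\le t$.
\end{lemma}

\begin{proof}
Let $\tau=\min(\delta,c_0)/2$ and fix $r\in\R$. It suffices to show that $V(r+\tau)-V(r)<2x_*$ w.h.p. Define $\rho(t)=(2x_*-V(t)+V(r))^+$ for $t\in[r,r+\tau]$, and $\rho(t)=2x_*$ otherwise. This is an offset, and $F_{x_*}\le\tau+o(1)$. So \eqref{eq:hyp} holds with $M=1$.

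If the claim fails, let $t$ be the first time at which $V(t)-V(r)\ge2x_*$. This is a loading time with $\rho(t)=0$ and $V(t)-V(t-3)>\eps$, so $H(t)\ge c_0$ by Lemma~\ref{lem:barrier}. But by \eqref{eq:loadingtime}, every site counted in $H(t)$ has toppled since time $r$. Thus $H(t)\le\tau+o(1)$, a contradiction.
\end{proof}

\subsection{The excess stress is small}
Let
\[
\Phi_x(t)=\int^te^{-q(t-s)}\ind{\zeta(s)\le x}\,ds.
\]
The next lemma uses the exact constant in Lemma~\ref{lem:cons}(b), which produces a cancellation at loading times.

\begin{lemma}\label{lem:seed}
W.h.p., every time $t$ with $X(t)\ge\eta$ satisfies
\[
\Phi_{x_*}(t)\le C\eta^{-2}H(t)+e^{-c/\eta}.
\]
If in addition $t$ is a loading time, then $H(t)\le e^{-c/\eta}$.
\end{lemma}

\begin{proof}
Put $T=1/\eta$. By Lemma~\ref{lem:quiet} and the monotonicity of $V-X$, we have $X\ge\eta/2$ on $[t-T-1,t]$. For $k<q$ let $b_k=1/q-L_k^{\eta/4}\ge-o(1)$. The sites counted in none of these $L_k^{\eta/4}$ have mass $\beta=\sum_{k<q}b_k$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom},
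\[
\av z\le\sum_{k<q}(\alpha k+\eta/4)L_k^{\eta/4}+\big(\beta\av{z^2}\big)^{1/2},\qquad\text{so}\qquad X\le\eta/4+C\beta^{1/2}+o(1).
\]
Thus $\beta\ge c\eta^2$ on $[t-T-1,t]$. By \eqref{eq:L}, $db_k+qb_k\,dt\ge qb_{k-1}\,dt+d\cM$, with $b_{-1}=0$. Solving over one unit of time gives $b_{q-1}(s)\ge c\beta(s-1)-o(1)$. Hence, with $b=c\eta^2$,
\begin{equation}\label{eq:gap}
qL_{q-1}^{\eta/4}(s)\le1-b\qquad\text{for }s\in[t-T,t].
\end{equation}

Let $\eps\le x\le\eta/8$, so that $x+\eps\le\eta/4$ and $(x+\eps)/\alpha\le4qx$. By \eqref{eq:L} with $k=q$, and by \eqref{eq:gap},
\begin{equation}\label{eq:Lq}
L_q^{x+\eps}(t)+\int^te^{-q(t-s)}\Theta_q^{x+\eps}(ds)\le(1-b)\Phi_{4qx}(t)+e^{-qT}+o(1).
\end{equation}
A toppling with $\zeta\le x$ is either early or counted in $\Theta_q^{x+\eps}$. Adding the inequality $\int^te^{-q(t-s)}\nu(ds)\le H(t)+o(1)$ from Lemma~\ref{lem:cons}(b), we obtain
\begin{equation}\label{eq:Phi}
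\Phi_x(t)\le H(t)-L_q^{x+\eps}(t)+(1-b)\Phi_{4qx}(t)+e^{-qT}+o(1).
\end{equation}
Starting from $x=x_*$ or from $x=4qx_*$, we can iterate this inequality $k\ge c\log(1/\eps)=c\eta^{-3}$ times, and $(1-b)^k\le e^{-c/\eta}$. This proves the first assertion.

At a loading time, $L_q^{x+\eps}(t)=H(t)$ by \eqref{eq:loadingtime}. The iteration of \eqref{eq:Phi} then gives $\Phi_{4qx_*}(t)\le e^{-c/\eta}$. Now \eqref{eq:Lq} with $x=x_*$ proves the second assertion.
\end{proof}

\begin{prop}\label{prop:X}
For small $\eps$, $X<2\eta$ w.h.p.
\end{prop}

\begin{proof}
We use the offset $\rho=(2\eta-X)^+$. If $\ell_{x_*}(u)=1$, then $\zeta(u)\le x_*$ and $X(u)\ge\eta$. Apply Lemma~\ref{lem:seed} at the last such step in $[r-1,r]$, if there is one, and then Lemma~\ref{lem:cons}(b). This gives
\[
\int_{r-1}^r\ell_{x_*}\le C\eta^{-2}H(r)+Ce^{-c/\eta}+o(1).
\]
By \eqref{eq:sum}, \eqref{eq:hyp} holds with $M=C\eta^{-2}$. By Lemmas~\ref{lem:barrier} and~\ref{lem:seed}, a loading time with $X(t)\ge2\eta$ and $V(t)-V(t-3)>\eps$ would satisfy $c\eta^8\le H(t)\le e^{-c/\eta}$. So w.h.p.\ there is no such loading time.

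The same follows for all times. Indeed, passing from $t$ to the last loading time before it leaves $V(t)$ unchanged, does not decrease $X(t)$ and does not increase $V(t-3)$.

Consequently $X(t)\ge2\eta$ implies $V(t)-V(t-3)\le\eps$, and then $X(t-3)\ge X(t)+\eps$ by \eqref{eq:energy} and $Z\ge1$. Repeating this $\lceil1/\eps\rceil$ times contradicts $X\le1$.
\end{proof}

\begin{coro}\label{cor:load}
We have $\|H\|+\|\av y\|\le C\eta$, $\|\ind{\zeta>x}\|_1\le C\eta/x$ for $0<x\le1$, and $\|\zeta\|_1\le C\eta^{1/3}$. Moreover, w.h.p., for $s\le t$,
\begin{equation}\label{eq:V}
\eps(t-s)-3\eta\le V(t)-V(s)\le(1+C\eta^{1/3})\,\eps(t-s)+3\eta.
\end{equation}
\end{coro}

\begin{proof}
The first bound follows from \eqref{eq:Xlower}. By \eqref{eq:L} with $k=1$ and Lemma~\ref{lem:cons}(a), $L_1^{\alpha x}\le\Phi_x+o(1)$. Hence
\[
\int^te^{-q(t-s)}\ind{\zeta(s)>x}\,ds\le\frac1q-L_1^{\alpha x}(t)+o(1)\le H(t)+\frac{\av y(t)}{\alpha x}+o(1),
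\]
which gives the second bound. With Lemma~\ref{lem:mom} we get $\|\zeta\|_1\le x+C(\eta/x)^{1/2}$, and we take $x=\eta^{1/3}$. Finally, \eqref{eq:V} follows from \eqref{eq:energy} and $-o(1)\le X<2\eta$.
\end{proof}

\section{Proofs for the mean avalanche size}\label{sec:main}

\subsection{Early topplings are exponentially rare}
Let $Q$ be the mass of the sites with $z\ge1$. A site which is in the queue at time $t$ topples by time $t+Q(t)$.

\begin{prop}\label{prop:early}
Let $\kappa\in(0,1)$. If $\eps$ is small enough, depending on $q$ and $\kappa$, then $\|H\|+\|Q\|\le e^{-(1-\kappa)/\eps}$.
\end{prop}

\begin{proof}
In this proof, constants may also depend on $\kappa$. Put $\fm(x)=\|\ind{\zeta>x}\|_1$ and
\[
\gamma=\|H\|+\|Q\|+\fm(3/4).
\]
A site with $K<q$ and $z\ge1$ has $y\ge1/q$. So $Q\le H+q\av y$, and $\gamma\le C\eta$ by Corollary~\ref{cor:load}.

Suppose that $\gamma>e^{-(1-\kappa)/\eps}$, and set
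\[
\lambda=q(1+\kappa/2)\log(1/\gamma),\qquad\text{so that}\qquad c\log(1/\eta)\le\lambda\le q(1-\kappa/2)/\eps.
\]
We write $a\lesssim b$ if $a\le e^{\lambda\omega(\eps)}b$ for some function $\omega$, depending only on $q$ and $\kappa$, which tends to zero with $\eps$. Every fixed power of $\lambda$ is $\lesssim1$. A \emph{record} means either a site at time $t$ or a toppling in $[t-1,t]$. Bounds on masses of records hold up to $o(1)$.

\emph{Step 1: exponential moments.} For $0\le\lambda'\le\lambda$, w.h.p.,
\[
\lambda'\big(V(t)-V(t-u)\big)\le\Delta(\lambda')+q(1-\kappa/4)u,\qquad u\ge0.
\]
Here we take $\Delta(\lambda')=1$ if $\lambda'\le c/x_*$, by Lemma~\ref{lem:quiet}, and $\Delta(\lambda')=3\eta\lambda'$ otherwise, by \eqref{eq:V}.

Apply \eqref{eq:master} with $f_0(s)=e^{-\lambda'(V(s)-V(r))}\ind{s\ge r}$, where the fixed time $r$ precedes the times under consideration by more than $T_0+1$, and multiply by $e^{\lambda'(V(t)-V(r))}$. For $k\le q$ and bounded adapted $f_j\ge0$, we obtain
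\begin{equation}\label{eq:mgf}
\frac1N\sum_{\text{records with }K=k}e^{\lambda'D}\prod_{j=1}^kf_j(s_j)\le Ce^{\Delta(\lambda')}\prod_{j=1}^k\|f_j\|_1+o(1).
\end{equation}

Let $J$ be the least integer with $\alpha^J\lambda\le(\log(1/\eta))^{1/2}$, and put $\lambda_j=\alpha^{J-j}\lambda$. Then $1\le J\le C\log\lambda$ and $\lambda_0\ge\alpha(\log(1/\eta))^{1/2}$. Call a toppling \emph{$0$-regular} if $\zeta\le3/4$. Call it \emph{$(j+1)$-regular} if $K=q$ and all its kicks come from $j$-regular topplings. Let $R_j(t)$ be the indicator that the current toppling is $j$-regular. It is adapted, and $\zeta\le j+1$ when $R_j=1$.

Put $u_j=\|R_je^{\lambda_j\zeta}\|_1$. We have $u_0\le1+e^{\lambda_0}\|\zeta\|_1\le2$. By \eqref{eq:stress} and \eqref{eq:mgf},
\[
u_{j+1}\le Ce^{\Delta(\lambda_{j+1})}u_j^q.
\]
Now $\lambda_{j+1}\ge q\lambda_j$, and at most $C\log\log(1/\eps)$ of the $\lambda_j$, $j\le J$, exceed $c/x_*$. Therefore
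\[
\frac{\log u_j}{\lambda_j}\le\frac C{\lambda_0}+C\eta\log\log(1/\eps),\qquad j\le J.
\]
The right-hand side tends to zero with $\eps$, so $u_{J-1}\lesssim1$.

By Lemma~\ref{lem:cons}(c) and \eqref{eq:mgf} with $\lambda'=0$, we have $\|1-R_{j+1}\|_1\le C\gamma+C\|1-R_j\|_1$. As $\|1-R_0\|_1\le\gamma$, this gives $\|1-R_{J-1}\|_1\le C^J\gamma\lesssim\gamma$.

Call a kick \emph{regular} if it comes from a $(J-1)$-regular toppling. For a record, let $y'$ be defined like $y$ in \eqref{eq:stress}, but with the irregular kicks omitted. Use \eqref{eq:mgf} with $\lambda'=\lambda$, and with each $f_j$ equal to $R_{J-1}e^{\alpha\lambda\zeta}$ or to $1-R_{J-1}$. For $w\ge0$ we get
\begin{equation}\label{eq:records}
\text{mass of the records with $K\le q$, exactly $i$ irregular kicks and $y'\ge w$}\ \lesssim\ \gamma^ie^{-\lambda w}.
\end{equation}

\emph{Step 2: large topplings.} Let $w_0=1/(16q)$, $c_1=\min(\kappa/2,1/16)$ and
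\[
E=e^{-\lambda/q}+\gamma e^{-\lambda w_0}+\gamma^2\le3\gamma^{1+c_1}.
\]
A toppling with $K\le q$ has $\zeta\le y$. So \eqref{eq:records} and Lemma~\ref{lem:cons}(c) give $\fm(w_0)\lesssim\gamma+e^{-\lambda w_0}$.

Let $x\ge3/4$, and consider the topplings in $[t-1,t]$ with $\zeta>x$. Suppose first that $K\le q$. By \eqref{eq:records}, outside a mass $\lesssim E$, such a toppling has exactly one irregular kick and $y'<w_0$. That kick then has $\zeta>(x-w_0)/\alpha\ge3x/2$. By \eqref{eq:mgf} with $\lambda'=0$, these remaining topplings have mass at most $C\fm(3x/2)$.

Suppose next that $K>q$. The last kick, at a time $s\in[t-2,t]$, hit a site holding at least $q$ kicks, with some stress $z^-$. The released stress is $z^-+\alpha Z(s)$. Since $(1+\alpha)(1+w_0)<7/4$, either $\zeta(s)>w_0$ or $z^->1+w_0$. Kicks of the first kind have mass at most $C\|H\|\fm(w_0)$. For the second kind, note that a site with stress above $1+w_0$ topples within time $\|Q\|+o(1)$, with $\zeta>w_0$. So the time integral over $[t-2,t]$ of the mass of such sites is at most $C\|Q\|\fm(w_0)$, and the same bound holds for the mass of the kicks which hit them. Both contributions are $\lesssim E$.

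We have shown that, for some $C_3\ge2$ and $E'\lesssim E$,
\[
\fm(x)\le C_3\,\fm(3x/2)+E',\qquad x\ge3/4.
\]
Iterating $k$ times and using Lemma~\ref{lem:mom}, we find
\[
\fm(3/4)\le C_3^k\big(E'+C_p(2/3)^{kp}\big).
\]
Take $k=\lfloor\sigma\log(1/\gamma)\rfloor$ with $\sigma\log C_3=c_1/4$, and then $p$ with $\sigma p\log(3/2)\ge2$. For small $\eps$ this gives $\fm(3/4)\le\gamma^{1+c_1/2}$.

\emph{Step 3: conclusion.} Consider the records with $K<q$ and stress at least $1$. They have $y\ge1/q$. Those with no irregular kick, or with at least two, have mass $\lesssim E$ by \eqref{eq:records}. If there is exactly one, then either it has $\zeta>3/4$, or $y'\ge1/q-3\alpha/4\ge w_0$. The first case has mass at most $C\fm(3/4)$, and the second has mass $\lesssim E$.

These records therefore have mass at most $C\gamma^{1+c_1/2}$. They include the early topplings, and the sites counted in $Q$ but not in $H$. By Lemma~\ref{lem:cons}(c), $\gamma\le C\gamma^{1+c_1/2}$. Since $0<\gamma\le C\eta$, this is impossible for small $\eps$.
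\end{proof}

\subsection{Comparison with a linear cascade}
Proposition~\ref{prop:early} does not yet bound the number of epicentres with $K=q$. Although few sites are in that situation at any one time, many could pass through it quickly. Every epicentre releases a stress exactly equal to $1$, so the following result rules this out.

\begin{prop}\label{prop:atom}
Let $\kappa\in(0,1)$. If $\eps$ is small enough, depending on $q$ and $\kappa$, then $\|\ind{Z=1}\|_1\le e^{-(1-C\kappa)/\eps}$, where $C$ depends only on $q$.
\end{prop}

We first define the cascade. Fix the paths $V$ and $Z$, extended as constants before time $-T_N$. Let $\mathbf P$ and $\mathbf E$ refer to additional independent randomness. Put $W^0_t=Z(t)$ and
\begin{equation}\label{eq:cascade}
W^{j+1}_t=V(t)-V(\tau_0)+\alpha\sum_{k=1}^qW^{j,k}_{\tau_k}.
\end{equation}
Here $\tau_q=t$, the gaps $\tau_k-\tau_{k-1}$ are independent exponential variables of rate $q$, and the $W^{j,k}$ are independent copies of $W^j$, independent of the gaps. This is \eqref{eq:stress} for a site which topples at its $q$-th kick, whatever its stress.

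\begin{lemma}\label{lem:cascade}
Let $m\ge1$ and let $\psi$ be smooth with compact support. Then
\[
\Big|\int_{t-1}^t\big(\psi(Z(s))-\mathbf E\psi(W_s^m)\big)\,ds\Big|\le C^m\|H\|\int_\R(1+|\xi|)|\hat\psi(\xi)|\,d\xi+o(1).
\]
\end{lemma}

\begin{proof}
For a process $f$ with $|f|\le1$ and for $\xi\in\R$, define $\cT_\xi f=e^{i\xi V}fv_{q-1}$, where
\[
v_0(t)=\int_{-\infty}^tqe^{-q(t-s)}e^{-i\xi V(s)}\,ds,\qquad v_k(t)=\int_{-\infty}^tqe^{-q(t-s)}f(s)v_{k-1}(s)\,ds.
\]
By \eqref{eq:cascade}, the functions $\varphi_{j,\xi}(t)=\mathbf Ee^{i\xi W_t^j}$ satisfy $\varphi_{0,\xi}=e^{i\xi Z}$ and $\varphi_{j+1,\xi}=\cT_\xi\varphi_{j,\alpha\xi}$. For $\Xi\ge0$ put
\[
[f]_\Xi=\Big\|\,t\mapsto\sup_{|\omega|\le\Xi}\ \sup_{t-1\le s\le t}\Big|\int_s^te^{i\omega V(u)}f(u)\,du\Big|\,\Big\|.
\]
The $v_k$ are bounded by $1$ and are $2q$-Lipschitz, whatever the value of $\xi$. If $\tilde v_k$ is built from another process $\tilde f$ with $|\tilde f|\le1$, integration by parts and induction on $k$ give $\|\,|v_k-\tilde v_k|\,\|\le C[f-\tilde f]_0$. One more integration by parts gives
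\begin{equation}\label{eq:stable}
[\cT_\xi f-\cT_\xi\tilde f]_\Xi\le C[f-\tilde f]_{\Xi+|\xi|}.
\end{equation}

Now take $f=e^{i\alpha\xi Z}$, and use \eqref{eq:Y} with $f_0=e^{-i\xi V}$ and $f_1=\dots=f_q=f$. By \eqref{eq:stress}, the weight of a site is $N^{-1}e^{i\xi(z-V)}$. For $k<q$ we have $|\Theta_k|\le\nu$, so Lemma~\ref{lem:cons}(c) gives $|qY_k-v_k|\le C\|H\|+o(1)$. For $k=q$ we have $|Y_q|\le H$. On an interval $I$ of length at most one, $\Theta_q(I)$ therefore differs from $\int_Ifv_{q-1}$ by at most $C\|H\|+o(1)$. By Lemma~\ref{lem:cons}(c) again, the same bound holds for the difference between $\Theta_q(I)$ and $\int_Ie^{i\xi(Z-V)}$. Thus
\[
[e^{i\xi(Z-V)}-fv_{q-1}]_0\le C\|H\|.
\]
By Lemma~\ref{lem:quiet}, the variation of $e^{i(\omega+\xi)V}$ on $I$ is at most $|\omega+\xi|$. Integrating by parts, we get
\begin{equation}\label{eq:consistent}
[e^{i\xi Z}-\cT_\xi e^{i\alpha\xi Z}]_\Xi\le C(1+\Xi+|\xi|)\|H\|.
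\end{equation}

Combining \eqref{eq:stable} and \eqref{eq:consistent},
\[
[e^{i\xi Z}-\varphi_{j+1,\xi}]_\Xi\le C(1+\Xi+|\xi|)\|H\|+C\,[e^{i\alpha\xi Z}-\varphi_{j,\alpha\xi}]_{\Xi+|\xi|}.
\]
Since $\sum_j\alpha^j\le2$, iteration gives $[e^{i\xi Z}-\varphi_{m,\xi}]_0\le C^m(1+|\xi|)\|H\|$. The lemma follows by Fourier inversion. The $o(1)$ terms are bounded, so they can be integrated in $\xi$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:atom}]
Put $T=\kappa/\eps$. By \eqref{eq:V}, $V(s)-V(s-T)\ge\kappa/2$ w.h.p. Choose $m$ such that $n_*=q^{m-1}$ lies in $[e^{2qT},qe^{2qT})$, and put $h=\alpha^{m-1}\kappa/4$.

For $a\in\{1-h,1\}$, take a smooth function $\psi$ with values in $[0,1]$ which equals $1$ on $[0,a]$, vanishes outside $(-h,a+h)$, and satisfies $\int(1+|\xi|)|\hat\psi|\le Ch^{-2}$. Write $\mathcal E=C^{m+1}h^{-2}\|H\|$. Since $Z\ge1$ and $W_s^m\ge0$, Lemma~\ref{lem:cascade} gives
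\begin{align}
\int_{t-1}^t\mathbf P(W_s^m\le1-h)\,ds&\le\mathcal E+o(1),\label{eq:below}\\
\int_{t-1}^t\ind{Z(s)=1}\,ds&\le\int_{t-1}^t\mathbf P(W_s^m\le1+h)\,ds+\mathcal E+o(1).\label{eq:near}
\end{align}

Unfold \eqref{eq:cascade} on the $q$-ary tree. Each of the $n_*$ vertices $v$ at depth $m-1$ has its own times $\tau_0^v<\dots<\tau_q^v$. The first gaps $\sigma_v=\tau_1^v-\tau_0^v$ are independent exponential variables of rate $q$, independent of all the other gaps. The variable $W_s^m$ depends on $\sigma_v$ only through the summand $-\alpha^{m-1}V(\tau_1^v-\sigma_v)$. Adding $T$ to $\sigma_v$ therefore raises $W_s^m$ by at least $2h$. Conditionally on $\sigma_v>T$, the variable $\sigma_v-T$ is again exponential. Hence
\[
\mathbf P(W_s^m\le1+h,\ \sigma_v>T)\le\mathbf P(W_s^m\le1-h)+o(1).
\]
The term $o(1)$ accounts for the times of the tree leaving a large bounded window; their law does not depend on $N$.

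The probability that no $\sigma_v$ exceeds $T$ is at most $\exp(-n_*e^{-qT})\le\exp(-e^{qT})$. A union bound gives
\[
\mathbf P(W_s^m\le1+h)\le n_*\mathbf P(W_s^m\le1-h)+\exp(-e^{qT})+o(1).
\]
With \eqref{eq:below} and \eqref{eq:near}, we obtain
\[
\|\ind{Z=1}\|_1\le(n_*+1)\mathcal E+\exp(-e^{q\kappa/\eps}).
\]
As $m\le2+C\kappa/\eps$, we have $(n_*+1)C^{m+1}h^{-2}\le e^{C\kappa/\eps}$ for small $\eps$. Proposition~\ref{prop:early} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:units}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa\in(0,1)$ and $T=\lceil(1+\kappa)/(q\eps)\rceil$. Let $a_N\in[0,1]$ be the proportion of the steps in $[0,T)$ which contain a loading. Such a step has $Z=1$. By Proposition~\ref{prop:atom},
\[
a_N\le e^{-(1-C\kappa)/\eps}+o(1).
\]

For the lower bound, consider the sites with $K=q-1$ and $z<1$ at time $0$. By Lemma~\ref{lem:cons}(a) and Proposition~\ref{prop:early}, they have mass at least $1/(2q)$ w.h.p. A proportion $e^{-qT}+o(1)$ of them receive no kick in $[0,T)$. Their stress at time $0$ is at least $(q-1)\alpha$. By \eqref{eq:V}, the load added during $(0,T)$ exceeds $1-(q-1)\alpha$ when $\eps$ is small. So each of these sites is an epicentre in $[0,T)$, and
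\[
a_N\ge\frac{e^{-qT}}{2qT}-o(1)\ge e^{-(1+2\kappa)/\eps}-o(1).
\]

These bounds hold for every sequence of admissible initial states. Take $T_N=NT$. It follows that there is $N_0$ such that, for $N\ge N_0$ and every admissible initial state, the expectation of $a_N$ lies in
\[
I=\big[\tfrac12e^{-(1+2\kappa)/\eps},\ 2e^{-(1-C\kappa)/\eps}\big].
\]
Fix such an $N$ and divide the steps into blocks of length $NT$. By the Markov property, the proportion of loadings in block $k+N$ has conditional expectation in $I$, given the history up to the start of block $k$. Apply the strong law of large numbers for martingales along each residue class of $k$ modulo $N+1$. Almost surely, all limit points of $A_n/n$ lie in $I$. Since $\kappa$ is arbitrary and $C$ depends only on $q$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
Choose $T_N$ so that step $n_N$ lies in $[0,1)$. The bound on the queue is Proposition~\ref{prop:early}, applied with a smaller value of $\kappa$.

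Since $z\ge\alpha K$, Lemma~\ref{lem:cons}(a) shows that the sites with $z<k\alpha$ have mass at most $k/q+o(1)$, for $0\le k\le q$. Up to $o(1)$, the measure $\mu^N_{n_N}$ thus stochastically dominates the uniform law on $\{0,\alpha,\dots,(q-1)\alpha\}$. The $\mathcal W_1$ distance between the two is then the difference of their means up to $o(1)$, namely $X+o(1)$. This uniform law is within distance $\eps$ of $q^{-1}\sum_{k<q}\delta_{k/q}$. We conclude by Proposition~\ref{prop:X}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTW}
P.~Bak, C.~Tang, and K.~Wiesenfeld.
Self-organized criticality: an explanation of the $1/f$ noise.
{\em Physical Review Letters}, 59:381, 1987.

\bibitem{BM}
J.~A. Bonachela and M.~A. Mu\~noz.
Self-organization without conservation: true or just apparent scale-invariance?
{\em Journal of Statistical Mechanics}, P09009, 2009.

\bibitem{BG}
H.-M. Br\"oker and P.~Grassberger.
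Random neighbor theory of the Olami--Feder--Christensen earthquake model.
{\em Physical Review E}, 56:3944, 1997. Section and equation numbers refer to arXiv:adap-org/9707002.

\bibitem{CH}
M.-L. Chabanol and V.~Hakim.
Analysis of a dissipative model of self-organized criticality with random neighbors.
{\em Physical Review E}, 56:R2343, 1997.

\bibitem{CP}
J.~X. de~Carvalho and C.~P.~C. Prado.
Self-organized criticality in the Olami--Feder--Christensen model.
{\em Physical Review Letters}, 84:4006, 2000.

\bibitem{FMQR}
A.~Fey, R.~Meester, C.~Quant, and F.~Redig.
A probabilistic approach to Zhang's sandpile model.
{\em Communications in Mathematical Physics}, 280:351--388, 2008.

\bibitem{FPPZ}
R.~Forien, G.~Pang, \'E.~Pardoux, and A.~B. Zotsa-Ngoufack.
Stochastic epidemic models with varying infectivity and waning immunity.
arXiv:2210.04667.

\bibitem{Gra}
P.~Grassberger.
Efficient large-scale simulations of a uniformly driven system.
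{\em Physical Review E}, 49:2436, 1994.

\bibitem{JRS}
A.~A. J\'arai, F.~Redig, and E.~Saada.
Approaching criticality via the zero dissipation limit in the abelian avalanche model.
{\em Journal of Statistical Physics}, 159:1369--1407, 2015.

\bibitem{KPP}
O.~Kinouchi, S.~T.~R. Pinho, and C.~P.~C. Prado.
Random-neighbor Olami--Feder--Christensen slip-stick model.
{\em Physical Review E}, 58:3997, 1998.

\bibitem{LJ}
S.~Lise and H.~J. Jensen.
Transitions in nonconserving models of self-organized criticality.
{\em Physical Review Letters}, 76:2326, 1996.

\bibitem{LP}
S.~Lise and M.~Paczuski.
Nonconservative earthquake model of self-organized criticality on a random graph.
{\em Physical Review Letters}, 88:228301, 2002.

\bibitem{MT}
A.~A. Middleton and C.~Tang.
Self-organized criticality in nonconserved systems.
{\em Physical Review Letters}, 74:742, 1995.

\bibitem{OFC}
Z.~Olami, H.~J.~S. Feder, and K.~Christensen.
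Self-organized criticality in a continuous, nonconservative cellular automaton modeling earthquakes.
{\em Physical Review Letters}, 68:1244, 1992.

\bibitem{Zha}
Y.-C. Zhang.
Scaling theory of self-organized criticality.
{\em Physical Review Letters}, 63:470, 1989.

\end{thebibliography}

\end{document}
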